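# Subdiffusive Transport and Exact Metallic Energies in the Critical Phase of Fibonacci Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with hopping $t+t_1\cos(2\pi\alpha n+\varphi)$ has critical eigenstates for $t_1>t$, and finite-size calculations suggest that it is an insulator. We decide this question at every Fermi energy and every coupling $t_1\ge t$, for the golden mean and all other frequencies of bounded type. At the dense set of couplings $t=t_1|\cos\pi k\alpha|$, exactly $k$ energies conduct ballistically, and we give their current-carrying states in closed form. In every other case the length-averaged transmission tends to zero. At positive temperature we prove that the mean conductance of $L$ sites is $o(1/L)$ throughout the critical phase and $o(1/L^2)$ at the transition, while staying above a power of $L$. Transport is therefore strictly subdiffusive. At the special couplings the decay exponent is exactly 2.

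## I. Introduction

Disorder localizes waves in one dimension [1], whereas quasiperiodic modulation also allows extended and critical states [2]. A whole critical phase appears when the hopping comes arbitrarily close to zero [3]. Its states are neither localized nor uniformly spread, so their shape does not tell us whether they conduct.

Xu and Cheng [4] studied this question for the off-diagonal Fibonacci quasicrystal. They computed the conductance at one length, $L=987$, and one energy, $E=0.01t$, and concluded that the critical phase resembles an insulator. Later work on this chain treated edge states and dephasing [5,6]. For the related on-site model at its critical point, simulations give currents decaying like $L^{-1.3}$ to $L^{-1.4}$ [7,8], and a conductance that depends strongly on energy [9]. We know of no proof that coherent transport is slower than Ohmic in either model.

The existing rigorous results stop short of this. Arbitrarily weak bonds exclude absolutely continuous spectrum [10], and this forces the energy-integrated conductance to vanish [11]. That argument says nothing about a given Fermi energy. The weakest bond of a typical sample has size $1/L$, so by itself it is compatible with Ohm's law. Indeed, for $t=0$ and almost every frequency, Li and You proved that wave packets in the isolated chain spread with the diffusive exponent [12].

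Here we classify all metallic energies of the critical phase and prove that Ohm's law fails throughout it. Section II defines the model and states the results. Section III constructs the metallic states, and Sec. IV shows that there are no others. Section V treats positive temperature, and Sec. VI gives a summary.

## II. Model and electrical transport properties

The Hamiltonian is
$$
\hat H=\sum_n\tau_n\big(\hat c^\dagger_{n+1}\hat c_n+\mathrm{H.c.}\big),\qquad \tau_n=t+t_1\cos(\varphi+n\omega),\qquad \omega=2\pi\alpha ,
$$
with $0\le t\le t_1$ and $t_1>0$. The substitution $\hat c_n\to(-1)^n\hat c_n$ gives the sign used in Ref. [4].

We assume that $\alpha$ is irrational with bounded continued-fraction coefficients. Writing $|x|_\circ=\mathrm{dist}(x,2\pi\mathbb Z)$, there is then $c_0\in(0,1]$ with
$$
|n\omega|_\circ\ge c_0/|n|\qquad(n\ne0).\tag{1}
$$
Also, any $N$ consecutive points of an orbit of the rotation by $\omega$ or $2\omega$ come within $C/N$ of every point of the circle. Constants $c,C>0$ never depend on $L$ or $\varphi$.

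Attach wide-band leads, with self-energy $-i\gamma$ and $\gamma>0$, to the ends of the sample $[1,L]$. Let $T_L(E)$ be the transmission probability. The conductance is
$$
G_L=\frac{2e^2}{h}\int\big(-f_F'(E)\big)\,T_L(E)\,dE ,
$$
where $f_F$ is the Fermi function. Brackets $\langle\cdot\rangle$ denote the average over $\varphi$.

Call the coupling *resonant* if $t=t_1|\cos\pi k\alpha|$ for an integer $k\ge1$. In that case let $\mathcal M$ be the set of eigenvalues of the $k$-site chain with hoppings
$$
2t_1\sin(\pi m\alpha)\sin\big(\pi(k-m)\alpha\big),\qquad m=1,\dots,k-1.\tag{2}
$$
Otherwise let $\mathcal M$ be empty.

**Theorem 1 (zero temperature).**

(a) If $E\in\mathcal M$, then $\inf_L\langle T_L(E)\rangle>0$.

(b) If $E\notin\mathcal M$, then $N^{-1}\sum_{L\le N}T_L(E)\to0$, uniformly in $\varphi$.

**Theorem 2 (positive temperature).** Fix any positive temperature and any chemical potential.

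(a) If $t_1>t$, then $L\langle G_L\rangle\to0$. If $t_1=t$, then $L^2\langle G_L\rangle\to0$. Both limits also hold at every fixed $\varphi$ if the phase average is replaced by an average over lengths in $(L,2L]$.

(b) At resonant couplings, $cL^{-2}\le\langle G_L\rangle\le\sup_\varphi G_L\le CL^{-2}\ln L$.

(c) At all couplings $t_1\ge t$, $\langle G_L\rangle\ge cL^{-C}$.

For the golden mean, $k=1$ gives a metal at $t_1\approx2.76t$ and $E=0$. The case $k=2$ gives one at $t_1\approx1.36t$ and $E=\pm(t+t_1)$.

### Transfer matrices

Choose $\theta_0$ with $t+t_1\cos\theta_0=0$ and write $\varphi=\theta_0+s$. Bond $n$ vanishes exactly when $s\equiv-n\omega$ or $s\equiv-2\theta_0-n\omega$ modulo $2\pi$. At a resonant coupling we choose the sign of $\theta_0$ so that $2\theta_0+k\omega\equiv0$.

For a solution of $H\psi=E\psi$, put $\Psi_n=(\psi_n,\ \tau_n\psi_{n+1}-\frac E2\psi_n)^{\mathsf T}$. Then $\Psi_{n+1}=A_n\Psi_n$, where
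$$
A_n=S\begin{pmatrix}0&1/\tau_n\\-\tau_n&0\end{pmatrix}S=\frac{e_+\det(e_-,\,\cdot\,)}{\tau_n}+O(\tau_n),\qquad S=\begin{pmatrix}1&0\\E/2&1\end{pmatrix},\quad e_\pm=\binom{1}{\pm E/2}.\tag{3}
$$
The vectors $e_+$ and $e_-$ are the open boundary conditions to the right and left of a broken bond.

Let $M_{j,l}(s)$ carry $\Psi_j$ to $\Psi_l$. It has determinant one, so it has the same norm as its inverse. Also $M_{j,l}(s)=M_{0,l-j}(s+j\omega)$. Matching to the leads gives
$$
T_L=\frac{4}{2+\|D^{-1}SM_{1,L}SD\|_{\rm HS}^2},\qquad D=\mathrm{diag}(\gamma^{-1/2},\gamma^{1/2}).\tag{4}
$$
Thus $T_L\le1$, and $T_L$ is comparable to $\|M_{1,L}\|^{-2}$ on bounded sets of energies. Both quantities are zero if a bond of the sample vanishes.

By the Neumann series, energies outside $I=\{|E|\le4t_1+\gamma+1\}$ contribute $O(e^{-cL})$ to $G_L$. On $I$, the function $-f_F'$ is bounded above and below. It therefore suffices to prove Theorem 2 for $\int_IT_L\,dE$.

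We use three further standard facts.

*Change of energy.* Let $F_n=M_{1,n}F_1$ at energy $E_*$, with $|\det F_1|=1$. Let $\rho_n$ be the squared norm of the first row of $F_n$. Changing the energy to $E$ inserts a shear at each site. After conjugation by $F_n$, this shear has norm at most $1+|E-E_*|\rho_n$. Hence, at energy $E$,
$$
\|M_{1,L}\|\le\|F_1\|\,\|F_L\|\exp\Big(|E-E_*|\sum_{n=1}^L\rho_n\Big).\tag{5}
$$

*Reduction to a segment.* Take a segment $[j,l]$ inside the sample. Let $m_\mp$ be the surface Green functions of the pieces to its left and right, including their leads. With $\Sigma_-=\tau_{j-1}^2m_-$ and $\Sigma_+=\tau_l^2m_+$,
$$
T=4\,\mathrm{Im}\Sigma_-\,\mathrm{Im}\Sigma_+\,|\mathcal G_{jl}|^2,\qquad \mathcal G=\big(H_{[j,l]}-E-\Sigma_-|j\rangle\langle j|-\Sigma_+|l\rangle\langle l|\big)^{-1}.\tag{6}
$$
The functions $m_\pm$ and $\mathcal G_{jj}$ are Cauchy transforms of probability measures.

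*Weak-type inequality* [13]. For a measure $\mu$ of total variation $\|\mu\|$,
$$
\Big|\Big\{E:\Big|\int\frac{d\mu(x)}{x-E-i0}\Big|>\lambda\Big\}\Big|\le\frac{C\|\mu\|}{\lambda}.\tag{7}
$$

## III. Metallic states in the critical phase

At a resonant coupling and $s=0$, bonds $0$ and $k$ both vanish. They isolate the sites $1,\dots,k$, whose hoppings are (2) up to sign. Let $u$ be a real eigenvector of this block, with eigenvalue $E_*\in\mathcal M$. We claim that
$$
\psi_n(s)=\sum_{m=1}^k\frac{i^{\,n-m}\,u_m}{\sin\frac12\big(s+(n-m)\omega\big)}\tag{8}
$$
solves $H(s)\psi=E_*\psi$ at every phase $s$ for which it is finite.

The proof uses a Cauchy-type kernel identity, of a kind familiar for trigonometric difference operators [14]. Let $\mathcal C_{nm}$ be the coefficient of $u_m$ in (8), defined for all integers $n,m$. Then
$$
\big[H(s)\mathcal C-\mathcal CH(0)\big]_{nm}=[\tau_n(s)-\tau_{m-1}(0)]\,\mathcal C_{n+1,m}+[\tau_{n-1}(s)-\tau_m(0)]\,\mathcal C_{n-1,m}.
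$$
Write each difference of cosines as a product of sines. The denominators cancel and leave
$$
-2t_1\sin\Big(\theta_0+\frac{s+(n+m-1)\omega}{2}\Big)\big(i^{\,n-m+1}+i^{\,n-m-1}\big)=0 .
$$
Applying this identity to $u$, extended by zero, proves the claim.

Next we show that $\psi$ carries current. It has the form $\psi_n=i^nf(s+n\omega)$, with $f\not\equiv0$. The current $\mathcal J=\tau_n\,\mathrm{Im}(\bar\psi_n\psi_{n+1})$ does not depend on $n$. As a function of $s$ it therefore has the periods $\omega$ and $2\pi$, so it is constant.

If $\mathcal J=0$, the unimodular function $g=f/\bar f$ satisfies $g(x+\omega)=-g(x)$. It then has the periods $2\omega$ and $2\pi$, so it is constant, which is a contradiction. Hence $\mathcal J\ne0$.

The matrices
$$
F_n=|\mathcal J|^{-1/2}\,(\mathrm{Re}\,\Psi_n,\ \mathrm{Im}\,\Psi_n)\tag{9}
$$
have determinant $\pm1$, and $M_{1,L}=F_LF_1^{-1}$. Their norm is bounded as long as $s+n\omega$ stays away from finitely many points of the circle. So $\|M_{1,L}\|\le C$ for at least three quarters of the phases, whatever $L$ is. By (4), this proves Theorem 1(a).

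Isolated transparent energies also occur in other chains [15]. At $E=0$ our matrices reduce to scalar products, and the role of zeros lying on one orbit is known from Petersen's theorem [16] and from quasiperiodic Ising chains [17]. Formula (8) and the converse below cover the noncommuting case $E\neq0$ as well.

## IV. Insulation at all other energies

Call $E$ *tight* if there is a finite measurable function $b$ on the circle such that
$$
\|M_{0,n}(s)\|\le b(s)\,b(s+n\omega)\quad\text{for all $n$ and almost all } s.\tag{10}
$$
We first show that an energy insulates unless it is tight. We then show that tightness forces the poles of the transfer matrices to cancel, which happens only for $E\in\mathcal M$.

The first step is a standard argument for cocycles [18]. The second follows the idea of Avila and Krikorian [19] that a measurable bound controls complex phases at small scales. They assume square integrability, which we do not have. We count zeros instead.

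### A. Energies that are not tight

**Lemma 1.** Let $\mathcal F$ be a compact set of energies, none of them tight. Then
$$
\eta_N:=\sup_{E\in\mathcal F,\ s\in\mathbb R,\ Y\in SL_2(\mathbb R)}\ \frac1N\sum_{n=1}^N\|M_{1,n}(s)Y\|^{-2}\longrightarrow0 .
$$

*Proof.* Let $SL_2(\mathbb R)$ act on the hyperbolic upper half-plane $\mathbb H$, so that $\|M\|^2=e^{\mathrm{dist}(i,Mi)}$. Suppose the averages stay above a positive constant along a sequence $N\to\infty$, with parameters $E_N\to E$, $s_N$ and $Y_N$. Put mass $1/N$ at each point $(s_N+n\omega,\ M_{1,n}Y_Ni)$, stopping if a bond vanishes. A subsequence of these measures converges vaguely to a nonzero measure $\nu$ on the circle times $\mathbb H$.

By equidistribution, the first marginal of $\nu$ is bounded by the uniform measure. So the fibres over the zeros of the hopping have no mass. Off these fibres the map $(s,z)\mapsto(s+\omega,A_0(s)z)$ is a homeomorphism onto its image and is continuous in $E$. Hence it preserves $\nu$.

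The marginal of $\nu$ is therefore uniform, and its conditional probability measures satisfy $A_0(s)\nu_s=\nu_{s+\omega}$. Let $r(s)$ be the least integer such that the ball of radius $r(s)$ about $i$ has $\nu_s$-mass above $1/2$. The image of this ball under $M_{0,n}(s)$ must meet the corresponding ball at $s+n\omega$. This gives (10) with $b=e^{r/2}$, so $E$ is tight, a contradiction. ∎

### B. Bounds at complex phases

**Lemma 2.** Let $E$ be tight. There is a constant $B\ge1$ with the following property. For each $\kappa\in(0,c_0/2)$ there is $\kappa'\in(0,\kappa)$ such that, for all large $N$, one can find a radius $\sigma\in[\kappa'/N,\kappa/N]$ and a set of sites $J\subset[-N,N]$ satisfying:

1. $J$ contains at least 90% of every interval of at least $\kappa N$ sites in $[-N,N]$.
2. $\|M_{j,l}(s)\|\le B$ for all $j,l\in J$ and all complex $s$ with $|s|=\sigma$.

It is essential that $B$ does not depend on $\kappa$.

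*Proof.* Choose $b_0\ge1$ so that $\Gamma=\{b\le b_0\}$ fills more than 99% of the circle. Put $\kappa'=\kappa e^{-\Lambda}$, with $\Lambda$ to be fixed below. Draw $\sigma\in[\kappa'/N,\kappa/N]$ at random, with $\ln\sigma$ uniform.

*Real phases.* Let $J_0$ be the set of $j\in[-N,N]$ for which both points $j\omega\pm\sigma$ lie in $\Gamma$. The arcs $j\omega+[0,\kappa/N]$ are disjoint by (1), and the density of $\sigma$ is at most $N/(\Lambda\kappa')$. So for any continuous $\phi$,
$$
\mathbb E\,\frac1N\sum_{|j|\le N}|1_\Gamma-\phi|(j\omega\pm\sigma)\le\frac{\|1_\Gamma-\phi\|_{L^1}}{\Lambda\kappa'} .
$$
The right side can be made arbitrarily small, and orbit averages of $\phi$ converge uniformly. Hence, with probability tending to one, $J_0$ contains at least 96% of every interval in item 1. By (10), almost surely $\|M_{j,l}(\pm\sigma)\|\le b_0^2$ for $j,l\in J_0$.

*From two points to the circle.* For $j<l$, each entry of $M_{j,l}(s)$ is a ratio of real trigonometric polynomials of degree at most $4N$. Define
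$$
\mathcal E_{j,l}=\sum_z\min\big(|z|/\sigma,\ \sigma^2/|z|^2\big),
$$
where $z$ runs, with multiplicity, over all complex zeros and poles of the nonzero entries. Call the pair $j,l$ *regular* if $\mathcal E_{j,l}\le1/20$.

Hadamard's factorization writes each nonzero entry as
$$
f(s)=\mathrm{const}\cdot e^{\xi s}\prod_{|z|<\sigma}(s-z)^{\pm1}\prod_{|z|\ge\sigma}\big[(1-s/z)e^{s/z}\big]^{\pm1}.
$$
Here $\xi$ is real, because $f$ is real on the real axis. For a regular pair, every $z$ satisfies $|z|\le\sigma/20$ or $|z|\ge\sqrt{20}\,\sigma$. On $|s|=\sigma$ we then have $\ln|f(s)|=\mathrm{const}+\xi\,\mathrm{Re}\,s$, up to an error of at most $2\mathcal E_{j,l}\le1/10$. Thus $|f|\le2\max|f(\pm\sigma)|$ on the circle. For a regular pair in $J_0$, it follows that $\|M_{j,l}\|\le4b_0^2$ there.

*Most pairs are regular.* For $r>0$,
$$
\mathbb E\min(r/\sigma,\sigma^2/r^2)\le\frac{2}{\Lambda}\min\Big(1,\frac{\kappa^2}{N^2r^2}\Big).
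$$
Fix $n=l-j$. The zeros and poles of $M_{j,j+n}$ are those of $M_{0,n}$ shifted by $-j\omega$, and there are $O(N)$ of them per period. The shifts $j\omega+2\pi\mathbb Z$ are $c_0/(2N)$-separated. Hence $\mathbb E\sum_j\mathcal E_{j,j+n}\le CN/\Lambda$, with $C$ independent of $\Lambda$.

Sum over $n$ and use Markov's inequality. For large $N$ there is then a $\sigma$ for which $J_0$ has the density above and at most $CN^2/\Lambda$ pairs are irregular.

Some $j_*\in J_0$ has at most $2CN/\Lambda$ irregular partners. Fix $\Lambda$ so that this number is below $\kappa N/20$, and remove these partners from $J_0$ to obtain $J$. Item 1 holds. Since $M_{j,l}=M_{j_*,l}M_{j,j_*}$, item 2 holds with $B=16b_0^4$. ∎

### C. Tight energies belong to $\mathcal M$

Let $E$ be tight. By Lemma 2, the residue at $s=0$ of a transfer matrix of length $N$ is $O(1/N)$ if no other pole is nearby. We show that a nonzero residue cannot decay this fast.

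Fix an integer $K\ge5B^2$ and put $\kappa=c_0/(5K)$ and $N_i=K^i$. For large $i$, Lemma 2 gives $\kappa'$, radii $\sigma_i$ and sets $J_i$.

Consider the bonds $|n|\le N_i$ that vanish somewhere in $|s|\le\kappa/N_i$. Bond $0$ vanishes at $s=0$. By (1) there is at most one further zero, and it comes from the family $s\equiv-2\theta_0-n\omega$. When it exists, call its bond $k_i$ and its position $d_i$.

**Resonant couplings and $t_1=t$.** Here $2\theta_0+k\omega\equiv0$, with $k=0$ when $t_1=t$. So $k_i=k$ and $d_i=0$ for large $i$. Write $M_{0,k+1}(s)=s^{-2}R+O(s^{-1})$.

Choose sites $l_i\in(N_i/2,N_i]$ and $j_i\in[-N_i,-N_i/2)$ in $J_i\cap J_{i+1}$. The matrices $M_{l_i,l_{i+1}}$ and $M_{j_{i+1},j_i}$ have no pole in $|s|\le\sigma_{i+1}$, so their norms at $s=0$ are at most $B$. Cauchy's estimate bounds the $s^{-2}$ coefficient of $M_{j_i,l_i}$ by $B\sigma_i^2$. Therefore $\|R\|\le CB^{2i}\sigma_i^2\to0$, and $R=0$.

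For $k=0$ this contradicts (3). For $k\ge1$, Eq. (3) shows that $R=0$ means $\det(e_-,M_{1,k}(0)e_+)=0$. This says exactly that $E\in\mathcal M$.

**All other couplings.** Now $d_i\ne0$ whenever it exists, although it may be arbitrarily small. We derive a contradiction in four steps.

*Step 1: residues.* Let $P_n$ be the solutions with open boundary at the broken bond:
$$
P_n=M_{1,n}(0)e_+\quad(n\ge1),\qquad P_n=M_{0,n}(0)e_-\quad(n\le0).
$$
Put $v=(t_1^2-t^2)^{1/2}$. If $j$ and $l$ lie on opposite sides of bond $0$, Eq. (3) gives
$$
\operatorname{Res}_{s=0}M_{j,l}=\pm v^{-1}P_l\det(P_j,\,\cdot\,),\tag{11}
$$
which has norm $\|P_j\|\|P_l\|/v$.

At a second zero, with bond $k$ and position $d$, we have $\tau_n(d)=\tau_{k-n}(0)$. The chain at $s=d$ is thus the mirror image of the chain at $s=0$. So (11) also holds at $s=d$, across bond $k$, with mirrored solutions $\tilde P_n$ that satisfy
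$$
\|\tilde P_n\|=\|P_{k+1-n}\|.\tag{12}
$$

*Step 2: choice of sites.* Apply Lemma 2 again, with $\tilde\kappa=\kappa'/(4KB^3)$ in place of $\kappa$. This gives radii $\tilde\sigma_i\le\tilde\kappa/N_i$ and sets $\tilde J_i$. Choose $l_i\in(N_i/2,N_i]$ such that:

- $l_i\in J_i\cap J_{i+1}\cap\tilde J_i$;
- $k_{i+1}+1-l_i\in J_{i+1}$, if $k_{i+1}$ exists and is positive;
- $k_i+1-l_i\in\tilde J_i$, if $k_i$ exists and is positive.

Each of these five conditions excludes at most 10% of the candidates, so the choice is possible.

*Step 3: slow decay.* We claim that
$$
\|P_{l_i}\|\le2B\,\|P_{l_{i+1}}\|.\tag{13}
$$
If $M_{l_i,l_{i+1}}$ has no pole in $|s|<\sigma_{i+1}$, this follows from the maximum principle. Otherwise write $k=k_{i+1}$, $d=d_{i+1}$ and $l=l_{i+1}$. Then $l_i\le k<l$ and $|d|<\sigma_{i+1}$.

Let $m$ be either $l_i$ or $k+1-l_i$. Both sites lie in $[1,k]\cap J_{i+1}$. Integrate $M_{l,m}(s)P_l/s$ around $|s|=\sigma_{i+1}$. The poles are at $0$ and $d$, so (11) and (12) give
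$$
\|P_m\|\le B\|P_l\|+\frac{|w|}{v|d|}\,\|P_{k+1-m}\|,\qquad w=\det(P_l,\tilde P_l).
$$
Taking the maximum over the two values of $m$ proves (13), provided that
$$
|w|\le v|d|/2.\tag{14}
$$

To prove (14), we pass to the scale at which the two poles are resolved. Let $p\ge i+1$ be the largest index with $|d|\le\kappa'/N_p$. If there is none, take $p=i+1$. In both cases $k_r=k$ for $i+1\le r\le p$, and $|d|>\kappa'/(KN_p)$. Hence $\tilde\sigma_p<|d|/(4B^3)$.

The only pole of $M_{k+1-l_p,\,l_p}$ inside $|s|=\tilde\sigma_p$ is therefore at $0$. Cauchy's estimate, with (11) and (12), gives
$$
\|P_{l_p}\|\,\|\tilde P_{l_p}\|\le vB\tilde\sigma_p\le\frac{v|d|}{4B^2}.\tag{15}
$$

Next put $U_r(s)=M_{l,l_r}(s)M_{l,l_r}(0)^{-1}$ for $i+1\le r\le p$. We show by induction that $\|U_r\|\le2B^2$ on $|s|\le\kappa'/N_r$. The first matrix $U_{i+1}$ is the identity. Given the bound at $r<p$, the Schwarz lemma yields
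$$
\|U_r-1\|\le(2B^2+1)/K\le1\quad\text{on }|s|\le\kappa'/N_{r+1}.
$$
The matrix $V=M_{l_r,l_{r+1}}$ has no pole in $|s|\le\sigma_{r+1}$, because $k_{r+1}=k<l_r$. So $\|V\|\le B$ there, and $U_{r+1}(s)=V(s)U_r(s)V(0)^{-1}$ obeys the required bound.

In particular $\|U_p(d)\|\le2B^2$, which is trivial when $p=i+1$. Since $M_{l,l_p}(d)$ has determinant one, $w=\det(U_p(d)P_{l_p},\tilde P_{l_p})$. Now (15) gives (14), and (13) is proved.

*Step 4: contradiction.* The same argument on the left half-line gives sites $j_i\in J_i\cap[-N_i,-N_i/2)$ that satisfy (13). Therefore
$$
\|P_{j_i}\|\,\|P_{l_i}\|\ge c\,(4B^2)^{-i}.\tag{16}
$$

If $k_i$ and $k_{i+1}$ both exist, then $|(k_{i+1}-k_i)\omega|_\circ\le2\kappa/N_i<c_0/(2N_{i+1})$. By (1) they are equal. If $k_i$ existed for all large $i$, then $d_i$ would be constant and hence zero, which is excluded.

So for infinitely many $i$, the only pole of $M_{j_i,l_i}$ in $|s|\le\sigma_i$ is at $0$. For these $i$, Eq. (11) gives $\|P_{j_i}\|\|P_{l_i}\|\le vB\kappa K^{-i}$. Since $K\ge5B^2$, this contradicts (16).

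Every tight energy thus lies in $\mathcal M$. Lemma 1 and Eq. (4) now prove Theorem 1(b).

## V. Conductance at positive temperature

### A. Failure of Ohm's law

Suppose the coupling is not resonant. The resonant case of Theorem 2(a) follows from part (b). No energy is now tight, so Lemma 1 applies with $\mathcal F=I$.

The mechanism has two parts. Two weak bonds of size $\epsilon$ confine the current to a set of energies of measure $O(\epsilon)$, which does not depend on the contacts. At each of these energies, most positions of the contact reflect almost everything.

Fix a phase and two bonds $a<b$ with $|\tau_a|,|\tau_b|\le\epsilon$. Consider $N$ samples whose left ends lie before $a$ and whose right ends $y$ run through $N$ consecutive sites beyond $b$. Samples with a vanishing bond contribute nothing and may be ignored. Let $m$ and $m'$ be the surface Green functions of $[a+1,y]$ and $[b+1,y]$, including the right lead. Fix $\lambda>1$ and divide the energies into three classes.

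*Energies with $\epsilon\,\mathrm{Im}\,m\le1/\lambda$.* Equation (6) for the single site $a$ gives $T\le4\epsilon^2\,\mathrm{Im}\,m\;\mathrm{Im}\,\mathcal G_{aa}$. Since $\int\mathrm{Im}\,\mathcal G_{aa}\,dE\le\pi$, these energies contribute at most $4\pi\epsilon/\lambda$ to $\int T\,dE$.

*Energies with $\epsilon|m|>\lambda$ or $\epsilon|m'|>\lambda$.* By (7), they contribute at most $C\epsilon/\lambda$.

*The remaining energies.* Let $g_{11},g_{12},g_{22}$ be the Green functions between the end sites of the isolated segment $[a+1,b]$. Then
$$
m=g_{11}+\frac{\tau_b^2\,m'\,g_{12}^2}{1-\tau_b^2\,m'\,g_{22}} .
$$
Define $\mathcal S=\{E\in I:\ \epsilon\max|g_{ij}|>1/(4\lambda)\}$. This set is the same for all $N$ samples, and $|\mathcal S|\le C\lambda\epsilon$ by (7). Outside $\mathcal S$, the bound $\epsilon|m'|\le\lambda$ implies $\epsilon|m|\le1/(3\lambda)$. So every remaining energy lies in $\mathcal S$.

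At such an energy, $\epsilon m$ lies in the compact set $\{\mathrm{Im}\,z\ge1/\lambda,\ |z|\le\lambda\}\subset\mathbb H$. The boundary condition at the lead says that the matrix
$$
M_{a+1,y}\,S\,\mathrm{diag}(\epsilon^{-1/2},\epsilon^{1/2})
$$
maps $\epsilon m$ to $-1/(E/2+i\gamma)$. Its norm is therefore at most a constant $C_\lambda$. For each fixed $E$, Lemma 1 allows this for at most $C_\lambda^2\eta_NN$ of the right ends.

Adding the three classes gives
$$
\frac1N\sum_y\int_IT\,dE\le C\epsilon\Big(\frac1\lambda+\lambda C_\lambda^2\,\eta_N\Big).\tag{17}
$$
Letting first $N\to\infty$ and then $\lambda\to\infty$ shows that the left side is $o(\epsilon)$, uniformly in the phase.

We can always choose $a\in(L/4,L/2]$ and $b\in(L/2,3L/4]$ with $\epsilon=C/L$. At $t_1=t$ the zero of the hopping is double, so we can take $\epsilon=C/L^2$. Applying (17) to the samples $[1,y]$ with $L<y\le2L$ gives the statement at fixed phase.

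For the phase average, apply (17) to the translates $[x,x+L-1]$ with $1\le x\le L/4$. Each translate has the same phase average as $[1,L]$. This proves Theorem 2(a).

### B. The exact exponent at resonant couplings

*Lower bound.* Take $E_*\in\mathcal M$ and the matrices (9). For at least half of the phases, $\|F_1\|$ and $\|F_L\|$ are bounded and $|s+j\omega|_\circ\ge c/L$ for all $|j|\le L+k$. For these phases, (1) and (8) give $\sum_{n=1}^L|\psi_n|^2\le CL^2$. By (4) and (5), $T_L(E)\ge c$ whenever $|E-E_*|\le L^{-2}$. Hence $\langle G_L\rangle\ge cL^{-2}$.

*Upper bound.* We may assume that no bond of the sample vanishes. Relabel the sites so that bond $0$ lies in the middle third of the sample and $|s|\le C/L$. Then $|\tau_0|,|\tau_k|\le\epsilon=C/L$. We apply (6) to the block $[1,k]$.

The mirror symmetry $\tau_n(-s)=\tau_{k-n}(s)$ makes the block eigenvalues even in $s$. They are simple, so they lie within $C\epsilon^2$ of $\mathcal M$.

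Let $\mu_\pm$ be the measures whose Cauchy transforms are $m_\pm$. We first show that, for $E_*\in\mathcal M$,
$$
\mu_\pm([E_*-\Delta,E_*+\Delta])\le C\Delta\qquad(\Delta\ge L^{-2}).\tag{18}
$$
By the mirror symmetry it suffices to treat $\mu_+$.

Let $p_n(E)$ be the solution with $p_k=0$ and $p_{k+1}=1$. Restrict it to $k<n\le k+N$, where $N$ is large but at most $cL$. These polynomials are orthonormal for $\mu_+$, because the distant lead does not affect the moments involved. For small $c$, Eqs. (1) and (8) give $\sum|\psi_n|^2\le CN^2$ on this range.

Since $\mathcal J\ne0$, we can write $p_n(E_*)=\mathrm{Re}(\zeta\psi_n)$. Here $|\zeta|\ge c$, because $\psi_{k+1}$ is bounded. There are integers $j\in[N/2,N]$ of both parities with $|s+j\omega|_\circ\le C/N$, and for them
$$
\psi_{j+1}=\frac{i^{\,j}u_1}{\sin\frac12(s+j\omega)}+O(1),\qquad u_1\ne0 .
$$
For one of the two parities, $|\mathrm{Re}(\zeta i^j)|\ge|\zeta|/\sqrt2$. Hence $\|p(E_*)\|^2\ge cN^2$.

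Variation of constants gives
$$
p_n(E)=p_n(E_*)+\frac{E-E_*}{\mathcal J}\sum_{k<m<n}\mathrm{Im}(\bar\psi_m\psi_n)\,p_m(E).
$$
The kernel has Hilbert–Schmidt norm at most $CN^2$. So $\|p(E)-p(E_*)\|\le\frac12\|p(E_*)\|$ in a window $|E-E_*|\le cN^{-2}$.

In this window the polynomial $Q(E)=\sum_np_n(E_*)p_n(E)$ is at least $\frac12\|p(E_*)\|^2$. Orthonormality gives $\int Q^2d\mu_+=\|p(E_*)\|^2$. The window therefore has mass at most $4\|p(E_*)\|^{-2}\le CN^{-2}$. Varying $N$ and enlarging $C$ proves (18).

Now let $\Delta_0=C'\epsilon^2\ln L$, with $C'$ large. Energies within $\Delta_0$ of $\mathcal M$ contribute at most $2k\Delta_0$ to $\int T\,dE$. Divide the rest of $I$ into $O(\ln L)$ shells $\Delta\le|E-E_*|<2\Delta$, where $E_*$ is the nearest point of $\mathcal M$. Each shell has two parts.

Where both $\epsilon^2|m_\pm|\le\Delta/8$, the matrix in (6) satisfies $\|\mathcal G\|\le4/\Delta$. Thus $T\le8\epsilon^2\,\mathrm{Im}\,m_+/\Delta$. By (18), the integral over this part is at most $C\epsilon^2$.

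To bound the measure of the other part, split $\mu_\pm$ at distance $4\Delta$ from $E_*$. By (18), the far piece contributes at most $C\ln L\le\Delta/(16\epsilon^2)$ to $|m_\pm|$. The near piece has mass at most $C\Delta$. By (7), its transform exceeds $\Delta/(16\epsilon^2)$ on a set of measure at most $C\epsilon^2$.

Summing over the shells gives $\int_IT_L\,dE\le CL^{-2}\ln L$. This proves Theorem 2(b).

### C. Absence of exponential decay

At $E=0$, Eq. (3) gives $\ln\|M_{1,n}\|=\big|\sum_{j=1}^{n-1}(-1)^j\ln|\tau_j|\big|$. Also
$$
|t+t_1\cos\theta|=\tfrac{t_1}{2}\,|1-e^{i(\theta-\theta_0)}|\,|1-e^{i(\theta+\theta_0)}| .
$$
Up to a bounded term, the alternating sum is thus a signed sum of the logarithms of four products of the form
$$
\Pi_n(x)=\prod_{j=1}^n|1-e^{i(x+2j\omega)}| ,
$$
where each $x$ is a fixed translate of $\varphi$.

Lubinsky proved that $|\ln\Pi_n(0)|=O(\ln n)$ for frequencies of bounded type [20]. Hence $\Pi_n(2l\omega)=\Pi_{n+l}(0)/\Pi_l(0)$ is at most a power of $L$ when $n\le L$ and $l\le CL$. For large $C$, the points $2l\omega$ come within $1/(2L)$ of every $x$. Bernstein's inequality then gives an exponent $\beta>0$ with $\Pi_n(x)\le L^\beta$ for all $x$ and all $n\le L$.

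The function $\ln\Pi_L$ has mean zero. By Markov's inequality, $\Pi_L(x)\ge L^{-8\beta}$ with probability at least $8/9$. For such $x$ and all $n\le L$,
$$
\Pi_n(x)=\Pi_L(x)/\Pi_{L-n}(x+2n\omega)\ge L^{-9\beta}.
$$
So for at least $5/9$ of the phases, $\|M_{1,n}\|\le L^C$ for all $n\le L$. By (4) and (5), $T_L(E)\ge cL^{-2C}$ for $|E|\le L^{-2C-1}$. This proves Theorem 2(c).

The same products show that the length average in Theorem 1(b) is necessary. The conjugate function of $\ln|1-e^{ix}|$ is a sawtooth. The Denjoy–Koksma inequality therefore bounds $\|\ln\Pi_q\|_{L^2}$ uniformly over the continued-fraction denominators $q$ of $2\alpha$. Hence $\langle T_{2q+1}(0)\rangle\ge c$ along this sparse sequence of lengths.

## VI. Summary

We have determined exactly where the critical off-diagonal Fibonacci quasicrystal conducts. The insulating behaviour seen in Ref. [4] holds, after averaging over the length, at every coupling $t_1\ge t$ and every Fermi energy outside one explicit family. At $t=t_1|\cos\pi k\alpha|$, exactly $k$ energies carry a ballistic current through the states (8).

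At any positive temperature, the conductivity $L\langle G_L\rangle$ tends to zero throughout the critical phase, although the conductance stays above a power of $L$. On the dense set of resonant couplings the decay exponent equals 2.

At nonresonant couplings our proof gives $o(1/L)$ without a rate, and the exponent remains open. The proof relies on zeros of the hopping and on frequencies of bounded type, so it does not cover the on-site model of Refs. [7,8].
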